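# Resonance expansions for tensor-valued waves on rapidly rotating Kerr–de Sitter spacetimes in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintz proved that tensor-valued waves on slowly rotating Kerr–de Sitter spacetimes of dimension $n\ge4$ decay exponentially, up to a finite sum of resonant states. We show that this holds for all subextremal parameters if and only if $n=4$ or $n$ is odd. In even dimensions $n\ge 6$ it holds under an explicit bound on just two of the rotation parameters, and it fails on a nonempty open set of parameters. The main step is a proof that trapping is normally hyperbolic in every odd dimension, for arbitrary subextremal angular momenta.

## 1. Introduction

### 1.1. The spacetimes

Let $n\ge4$ and $N=\lfloor (n-1)/2\rfloor$. Put $\kappa=1$ for odd $n$ and $\kappa=\frac12$ for even $n$. The parameters are $\lambda,M>0$ and $0\le a_1\le\dots\le a_N$. (Signs and order of the $a_i$ can be changed by an isometry.) For $\omega\in\mathbb S^{n-2}\subset\mathbb R^{n-1}$, let $(\mu_i,\phi_i)$ be polar coordinates in the plane $(\omega_{2i-1},\omega_{2i})$. Put $\alpha_{2i-1}=\alpha_{2i}=a_i^2$, and $\alpha_{n-1}=0$ if $n$ is even.

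For $0<z<1/\lambda$, define
$$D(z)=(1-\lambda z)\prod_{i=1}^N(z+a_i^2),\qquad V(z)=z^{-\kappa}D(z),\qquad \Delta=1-\frac{2M}{V},$$
and, on $Y=\mathbb R_t\times\mathbb S^{n-2}$,
$$W=\sum_j\frac{\omega_j^2}{1+\lambda\alpha_j},\qquad F_z=\frac{z}{1-\lambda z}\sum_j\frac{\omega_j^2}{z+\alpha_j},\qquad Z_z=\frac{\partial_t}{1-\lambda z}+\sum_i\frac{a_i\,\partial_{\phi_i}}{z+a_i^2},$$
$$\gamma_z=-W(1-\lambda z)dt^2+\sum_j\frac{z+\alpha_j}{1+\lambda\alpha_j}d\omega_j^2+\frac{\lambda}{W(1-\lambda z)}\Big(\sum_j\frac{(z+\alpha_j)\omega_j\,d\omega_j}{1+\lambda\alpha_j}\Big)^2 .$$
Throughout, $x=r^2$. The de Sitter metric is $\bar g=F_x\,dr^2+\gamma_x$. The Kerr–de Sitter metric of Gibbons, Lü, Page and Pope [GLPP] is given by
$$g^{-1}=\bar g^{-1}-\frac{2M}{F_xV(x)}(\partial_r-Z_x)^2. \tag{1}$$
It satisfies $\operatorname{Ric}g=(n-1)\lambda g$ [GLPP, HHOY]. It is *subextremal* if $\Delta$ has simple zeros $0<x_e=r_e^2<x_c=r_c^2<1/\lambda$ and is positive between them.

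Write covectors as $\varpi=\xi\,dr+\zeta$ with $\zeta\in T^*Y$, and put $\tau=\zeta(\partial_t)$, $L_i=\zeta(\partial_{\phi_i})$. We also write $Z_z$ for the function $\zeta(Z_z)$. Set
$$A_z=F_z\,\gamma_z^{-1}(\zeta,\zeta),\qquad \mathcal K_z=Z_z^2+A_z,\qquad G=g^{-1}(\varpi,\varpi).$$
Then (1) is the case $\psi=1-\Delta$ of
$$\mathsf p:=F_xG=\Delta\xi^2+2\psi Z_x\xi-\frac{1-\psi^2}{\Delta}Z_x^2+\mathcal K_x. \tag{2}$$
Adding suitable functions of $r$ to $t$ and the $\phi_i$ shifts $\xi$ by any prescribed $r$-dependent multiple of $Z_x$. So on $r_e<r<r_c$ every function $\psi(r)$ gives the same metric.

We take $\psi=\chi(r)\sqrt{1-\Delta}$, where $|\chi|\le1$, $\chi=1$ near $r\le r_e$, and $\chi=-1$ near $r\ge r_c$. For small $\epsilon_0>0$, (2) then extends $g$ across both future horizons to
$$\mathcal M=\mathbb R_t\times[r_e-\epsilon_0,r_c+\epsilon_0]\times\mathbb S^{n-2}.$$
Since $(1-\psi^2)/\Delta\ge1$, we have $\mathsf p(dt)\le A_x(dt)<0$. Thus $dt$ is timelike.

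### 1.2. Results

Fix any $z_0\in[x_e,x_c]$ and let $T=(1-\lambda z_0)Z_{z_0}$. This is a Killing field with $Tt=1$. Let $\mathcal E$ be the bundle $\mathcal T_k$ of complex covariant $k$-tensors, $k\ge0$, or a $T$-invariant parallel subbundle, such as forms or symmetric tensors. Let
$$P=\Box_g+\mathcal V,\qquad \Box_g=-\operatorname{tr}\nabla^2,$$
where $\mathcal V$ is any smooth $T$-invariant endomorphism of $\mathcal E$. The operator $\hat P(\sigma)=e^{i\sigma t}Pe^{-i\sigma t}$ acts on $T$-invariant sections, that is, on the compact manifold with boundary $\mathcal X=\mathcal M/T$. Norms are defined using $T$-invariant positive definite inner products, and Sobolev spaces consist of distributions extendible at $\partial\mathcal X$.

**Theorem 1.** *Let $g$ be subextremal, and assume*
$$n\text{ is odd},\qquad\text{or}\qquad n=4,\qquad\text{or}\qquad n\ge6\text{ is even and }6a_2^2\le r_e^2. \tag{H}$$
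*Then the trapped set is normally hyperbolic. Let $\nu>0$ be its minimal expansion rate, defined in (9), and let $0<\delta<\nu/2$.*

*The family $\hat P(\sigma)^{-1}$ is meromorphic and has only finitely many poles (resonances) $\sigma_j$ in $\operatorname{Im}\sigma\ge-\delta$. Suppose that none lies on $\operatorname{Im}\sigma=-\delta$. Let $s$ be sufficiently large and $\theta>2\delta/\nu$. If $f\in e^{-\delta t}H^{s-1+\theta}(\mathcal M;\mathcal E)$ is supported in $t\ge0$, then the forward solution of $Pu=f$ satisfies, on $t\ge0$,*
$$u=\sum_j\sum_{l<m_j}e^{-i\sigma_jt}\,t^l\,u_{jl}+u',\qquad \|e^{\delta t}u'\|_{H^s}\le C\|e^{\delta t}f\|_{H^{s-1+\theta}}.$$
*The $u_{jl}$ lie in a fixed finite-dimensional space of smooth $T$-invariant sections. In particular, $u'\in e^{-\delta t}L^\infty$ for $f\in C_c^\infty$.*

In even dimensions (H) does not restrict $a_3,\dots,a_N$. If $P$ commutes with the rotations $\partial_{\phi_i}$, the resonant terms can be decomposed into azimuthal modes. This gives the same expansion with $\partial_t$ in place of $T$.

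**Theorem 2.** *For every even $n\ge6$ there is a nonempty open set of subextremal parameters with the following property. For no $k\ge0$ do there exist $\delta>0$ and a finite-dimensional space $S$ of smooth sections such that every forward solution of $\Box_gu=f\in C_c^\infty(\{t>0\};\mathcal T_k)$ lies in $S+e^{-\delta t}L^\infty$ on $t\ge0$.*

Thus the resonance expansion holds in the full subextremal range exactly when $n=4$ or $n$ is odd.

### 1.3. Previous results and what is new

Hintz [H, Theorem 1] proved the expansion for small angular momenta and small $\delta$, in all dimensions. He built on work of Vasy [V], Wunsch–Zworski [WZ] and Dyatlov [D].

For $n=4$, Petersen and Vasy [PV] treated scalar waves in the full subextremal range. Hintz, Petersen and Vasy [HPV] verified the subprincipal condition at the trapped set in that range, and obtained the expansion for the linearized gauge-fixed Einstein operator. We claim no novelty for $n=4$.

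In higher dimensions, the closest results on large angular momenta concern $\lambda=0$. For $n=5$, the absence of bound null orbits is proved in [MP1], and normal hyperbolicity in the full subextremal range in [MP2]. For $n=6$, Igata [I] found stable bound orbits.

To our knowledge, Theorem 1 is new beyond slow rotation for every $n\ge5$, even for scalar waves, and Theorem 2 is new. The main new ingredient is §3, which controls the radial potential for any number of unequal rotation parameters.

Several ideas are borrowed:

- Integrability of the geodesic flow is due to [PKVK, FKK]. We rederive the form we need using confocal quadrics, following Moser [M].
- The use of a co-rotating Killing field $T$ comes from [PV].
- Phase-space-dependent inner products adapted to a nilpotent subprincipal term come from [H].
- Quasimodes as an obstruction to decay are used as in [HS, B].

We do not treat perturbations of the metric, which [H] allows near Schwarzschild–de Sitter. We do not address mode stability, and we do not claim that the constant 6 in (H) is optimal.

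In §§2–5 we rescale so that $\lambda=1$. Our sign convention is $H_ab=\{a,b\}$, $\{\xi,r\}=1$.

## 2. Constants of motion

Call $(a,\omega)$ *generic* if $0<a_1<\dots<a_N$, all $\mu_i\neq0$, and, for even $n$, $\omega_{n-1}\ne0$. In that case the rational function $z\mapsto F_z$ has exactly $N$ zeros $x_0>\dots>x_{N-1}$. They satisfy
$$x_j\in(-a_{j+1}^2,-a_j^2)\quad(j\ge1),\qquad x_0=0\quad(n\text{ odd}),\qquad x_0\in(-a_1^2,0)\quad(n\text{ even}).$$
The nonzero $x_j$, together with $t$ and the $\phi_i$, are local (sphero-conal) coordinates on $Y$. Let $p_j$ be the momentum dual to $x_j$, and put $p_0=0$ for odd $n$.

Clearly $Z_z=w(z)/D(z)$ for a polynomial $w$ of degree at most $N$.

**Lemma 3.**

(a) *$\mathcal K_z=K(z)/D(z)$, where $K$ is a polynomial of degree at most $N-1$ whose coefficients are smooth in $(a,\zeta)$. These coefficients, $\tau$ and the $L_i$ Poisson commute.*

(b) *At generic points, the rational function $A_z$ satisfies $A_{x_j}=-4x_jp_j^2$.*

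(c) *Let $\zeta\ne0$. Either $\mathcal K_z>0$ for all $z\in(0,1)$, or $\mathcal K_z=0$ and $Z_z\ne0$ for all $z\in(0,1)$.*

*Proof.* The metric $\bar g$ is induced on the hyperboloid $\langle X,X\rangle=1$ in $\mathbb R^{1,n}$ by
$$X=\Big(\sqrt{W(1-x)}\sinh t,\ \sqrt{W(1-x)}\cosh t,\ \Big(\sqrt{\tfrac{x+\alpha_j}{1+\alpha_j}}\,\omega_j\Big)_j\Big).$$
Let $\mathsf B=\operatorname{diag}(b_I)=\operatorname{diag}(-1,-1,\alpha_1,\dots,\alpha_{n-1})$ and $Q_z(\cdot,\cdot)=\langle(z+\mathsf B)^{-1}\cdot,\cdot\rangle$. Direct calculation gives
$$Q_z(X,X)=\frac{z-x}{z-1}\sum_j\frac{\omega_j^2}{z+\alpha_j},\qquad \partial_rX=r(x+\mathsf B)^{-1}X. \tag{3}$$
Let $\Pi$ be the tangent vector $\bar g$-dual to $\xi\,dr+\zeta$. Then $\xi=rQ_x(X,\Pi)$. Define
$$\tilde A_z=F_z\langle\Pi,\Pi\rangle+z\big[Q_z(X,X)Q_z(\Pi,\Pi)-Q_z(X,\Pi)^2\big].$$
At $z=x$ we get $\tilde A_x=F_x\langle\Pi,\Pi\rangle-\xi^2=A_x$.

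Let $\eta_I=\pm1$ be the signs of the ambient metric. By Lagrange's identity, the square bracket equals
$$\sum_{I<J}\eta_I\eta_J\frac{(X_I\Pi_J-X_J\Pi_I)^2}{(z+b_I)(z+b_J)}.$$
The boost plane contributes $-\tau^2/(1-z)^2$, and the rotation planes contribute $L_i^2/(z+a_i^2)^2$. After multiplication by $z$, these combine with the diagonal terms of $Z_z^2$ to give $\tau^2/(1-z)$ and $L_i^2/(z+a_i^2)$. All other denominators in $Z_z^2+\tilde A_z$ divide $D$. So $K(z):=D(z)(Z_z^2+\tilde A_z)$ is a polynomial.

As $z\to\infty$, the two terms of $\tilde A_z$ are $\mp\langle\Pi,\Pi\rangle/z+O(z^{-2})$. Hence $\deg K\le N-1$.

Now work at a generic point. Taking residues in (3) shows that the component of $X$ in the eigenspace $\mathsf B=b$ has squared length
$$\text{const}\cdot(x+b)\prod_{x_j\ne0}(x_j+b).$$
Therefore $\partial_{x_j}X=\frac12(x_j+\mathsf B)^{-1}X$ and $p_j=\frac12Q_{x_j}(X,\Pi)$. This gives $\tilde A_{x_j}=-4x_jp_j^2$, which also holds trivially when $x_0=0$. Thus
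$$K(x_j)=D(x_j)\big(Z_{x_j}^2-4x_jp_j^2\big),\qquad 0\le j\le N-1. \tag{4}$$
These $N$ values determine $K$ and do not involve $(r,\xi)$. So $\tilde A_z$ is independent of $(r,\xi)$, and choosing $x=z$ gives $\tilde A_z=A_z$.

Write $K=\sum K_lz^l$. Differentiating (4) shows that $\sum_lx_j^l\,dK_l$ is a combination of $dx_j$, $dp_j$, $d\tau$ and the $dL_i$. The Poisson tensor therefore vanishes on every pair of these $N$ one-forms. The Vandermonde matrix $(x_j^l)$ is invertible, so $\{K_l,K_{l'}\}=0$. The $K_l$ commute with $\tau$ and $L_i$ by symmetry. This proves (b), and (a) follows at all points by continuity.

For (c), note that
$$\vartheta:=\gamma_z(Z_z,\cdot)=-W\,dt+\sum_i\frac{a_i\mu_i^2}{1+a_i^2}d\phi_i$$
does not depend on $z$, and that $\vartheta(Z_z)=-F_z<0$. Hence $\mathcal K_z/F_z$ is the squared length of the part of $\zeta$ orthogonal to the timelike covector $\vartheta$. It is positive unless $\zeta\in\mathbb R\vartheta$. ∎

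## 3. The radial potential

Fix $\zeta\ne0$. The radial motion will be governed by
$$R(z)=Z_z^2-\Delta(z)\mathcal K_z .$$
If $\mathcal K\equiv0$, then $R>0$. Otherwise
$$R=\frac{\mathcal K}{V}(2M-m),\qquad m(z):=\frac{V(z)A_z}{\mathcal K_z}\le V(z). \tag{5}$$
The function $m$ does not depend on $M$, and we can locate all of its zeros and poles.

**Lemma 4.** *Suppose $A_{z_*}>0$ for some $z_*\in(0,1)$. Then*
$$m(z)=c\,(z_1-z)\,\frac{z+\beta_0}{z^\kappa}\prod_{j=1}^{N-1}\frac{(z+\beta_j)(z+\beta_j')}{z+d_j},$$
*where $c>0$, $z_*<z_1\le1$, and*
$$0\le\beta_0\le d_1\le\beta_1\le\beta_1'\le d_2\le\dots\le\beta'_{N-1}\le a_N^2 .$$
*Moreover, $\beta_0=0$ if $n$ is odd, and $d_1\le a_2^2$ if $N\ge2$.*

*Proof.* We have $m=J/(z^\kappa K)$, where $J=D^2A=DK-w^2$ is a polynomial of degree at most $2N$.

First suppose that the point is generic, that $p_j\ne0$ whenever $x_j\ne0$, and that $Z_0\ne0$ if $n$ is odd. By (4), $K(x_j)$ has the sign of $D(x_j)$, namely $(-1)^j$. So $K$ has one zero $-d_j\in(x_j,x_{j-1})$ for each $1\le j\le N-1$, and no others. In particular $d_1<a_2^2$ if $N\geq2$.

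Put $d_N=a_N^2$. At the zeros of $DK$ we have $J=-w^2\le0$. Hence $J(-d_j)\le0$ for $1\le j\le N$, and $J(1)\le0$. On the other hand $J(z_*)>0$, and by Lemma 3(b), $J(x_j)>0$ whenever $x_j\ne0$. So $J$ has the following zeros:

- one zero $z_1\in(z_*,1]$;
- for each $j\ge1$, zeros $-\beta_j\in(x_j,-d_j]$ and $-\beta_j'\in[-d_{j+1},x_j)$;
- a zero $-\beta_0\in[-d_1,x_0)$ if $n$ is even, and the zero $0$ if $n$ is odd.

In each interval choose the zero nearest to $x_j$. If two chosen zeros coincide, then $J\ge0$ near that point, so the zero is multiple. We have found $2N$ zeros, counted with multiplicity, and the formula follows.

In general, approximate $(a,\zeta)$ by such data. The polynomials $J$ and $K$ converge, and their zeros stay bounded. Both limits are nonzero at $z_*$. So the factorizations and inequalities pass to the limit along a subsequence. ∎

**Lemma 5.** *In the situation of Lemma 4, assume (H) and put $\ell=\log m$. There is $\beta\ge0$ such that $(z+\beta)^3\ell''(z)$ is strictly decreasing on $[x_e,z_1)$.*

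*Proof.* For $y\ge0$, let $\mathsf n(y)$ be the number of zeros minus the number of poles of $m$ in $[-y,0]$. Here $z^{-\kappa}$ counts as a pole of order $\kappa$. Then
$$\ell'(z)=-\frac1{z_1-z}+\int_0^\infty\frac{\mathsf n(y)}{(z+y)^2}\,dy .$$
The first term contributes negatively to both $\ell''$ and $\ell'''$. Therefore
$$(z+\beta)\ell'''+3\ell''<6I,\qquad I:=\int_0^\infty\frac{(\beta-y)\,\mathsf n(y)}{(z+y)^4}\,dy .$$
It suffices to choose $\beta$ so that $I\le0$ for all $z\ge x_e$.

*Case $n$ odd.* Take $\beta=\beta_1$. By Lemma 4, $\mathsf n\le0$ on $(0,\beta)$ and $\mathsf n\ge0$ on $(\beta,\infty)$. The integrand is nonpositive.

*Case $n=4$.* Take $\beta=\beta_0$. Then $\mathsf n=-\frac12$ on $(0,\beta)$ and $\mathsf n=\frac12$ on $(\beta,\infty)$. Again the integrand is nonpositive.

*Case $n\ge6$ even.* Take $\beta=\beta_1$. Then $\mathsf n\le\frac12$ on $(0,d_1)$, $\mathsf n=-\frac12$ on $(d_1,\beta)$, and $\mathsf n\ge\frac12$ on $(\beta,\infty)$. Put $b=1+\beta/z$ and $u=z/(z+d_1)$. By (H), $u\in[\frac67,1]$, so $u^3>\frac12$. Substituting $v=1+y/z$ gives
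$$\begin{aligned}2z^2I&\le\int_1^\infty\frac{b-v}{v^4}dv-2\int_{1/u}^b\frac{b-v}{v^4}dv\\&=\Big(u^2-\frac12\Big)-\frac13\Big(2b\Big(u^3-\frac12\Big)+b^{-2}\Big)\\&\le\Big(u^2-\frac12\Big)-\Big(u^3-\frac12\Big)^{2/3}.\end{aligned}$$
The last step is the arithmetic–geometric mean inequality. Finally,
$$8\Big[\big(u^3-\tfrac12\big)^2-\big(u^2-\tfrac12\big)^3\Big]=12u^4-8u^3-6u^2+3 .$$
This equals $75/2401$ at $u=\frac67$, and its derivative $12u(4u^2-2u-1)$ is positive on $[\frac67,1]$. Hence $I<0$. ∎

**Proposition 6.** *Assume (H), and let $\zeta\ne0$.*

(i) *If $R$ vanishes at $x_e$ or $x_c$, then $R'\ne0$ there, and $R<0$ at nearby points of $(x_e,x_c)$.*

(ii) *If $R\le0$ at two points $z_a<z_b$ of $(x_e,x_c)$, then $R<0$ on $(z_a,z_b)$.*

(iii) *If $R(z_*)=R'(z_*)=0$ with $z_*\in(x_e,x_c)$, then $R''(z_*)>0$. Moreover $R>0$ on $[x_e,x_c]\setminus\{z_*\}$, and $Z_z\ne0$ on $[x_e,x_c]$.*

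*Proof.* (i) At such an endpoint $Z=0$. Hence $\mathcal K>0$ by Lemma 3(c), and $R'=-\Delta'\mathcal K$.

In (ii) and (iii), formula (5) shows that $m\ge2M>0$ at the given points. So Lemmas 4 and 5 apply, and these points lie below $z_1$. We claim:

$(*)$ *If $z_*\in(x_e,z_1)$ and $m'(z_*)=0\le m''(z_*)$, then $m<2M$ on $(x_e,z_*]$.*

Indeed, Lemma 5 gives $\ell''>0$ on $[x_e,z_*)$, hence $\ell'<0$ there. Since $m(x_e)\le V(x_e)=2M$, the claim follows.

If (ii) failed, $m$ would have a local minimum in $(z_a,z_b)$. Then $(*)$ would give $m(z_a)<2M$, a contradiction.

In (iii) we have $m(z_*)=2M$ and $m'(z_*)=0$. By $(*)$, $m''(z_*)<0$, which means $R''(z_*)>0$. Now (ii) and (i) give $R>0$ elsewhere on $[x_e,x_c]$. Finally, $Z^2=R+\Delta\mathcal K>0$. ∎

## 4. The null geodesic flow

Assume (H). Let $\Sigma=\{\mathsf p=0,\ H_{\mathsf p}t>0\}$ be the set of future-directed null covectors. On $\Sigma$ put
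$$\mathsf H=H_{\mathsf p}/H_{\mathsf p}t=H_G/H_Gt .$$
Compactness and convergence are understood modulo fibre dilations and the flow of $T$. In this sense $\Sigma$ is compact.

By (2), $\mathsf p$ is a function of $(r,\xi)$ and of the commuting quantities in Lemma 3(a). These quantities are therefore conserved. Poisson brackets between functions of this kind are computed in $(r,\xi)$ alone. We now regard $R$ as a function of $r$, and put $\rho=\Delta\xi+\psi Z_x$. Then
$$\Delta\mathsf p=\rho^2-R,\qquad H_{\mathsf p}r=2\rho,\qquad H_{\mathsf p}\rho=\partial_rR\ \text{ on }\Sigma\cap\{\Delta\ne0\}. \tag{6}$$
Define the invariant sets
$$\mathcal R=\Sigma\cap\{\zeta=0\},\qquad \Gamma=\Sigma\cap\{r_e<r<r_c,\ \rho=0,\ \partial_rR=0\}.$$
The set $\mathcal R$ consists of conormals to the two horizons, and $\Gamma$ is the trapped set. By Proposition 6(iii),
$$\nu_{\rm loc}:=\sqrt{2\partial_r^2R}\,\big/H_{\mathsf p}t>0\quad\text{on }\Gamma .$$

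**Proposition 7.**

(a) *$\mathcal R$ is a radial source at fibre infinity. Outside $\mathcal R$, we have $\mathsf Hr<0$ for $r\le r_e$ and $\mathsf Hr>0$ for $r\ge r_c$.*

(b) *Every trajectory in $\Sigma\setminus(\mathcal R\cup\Gamma)$ tends to $\mathcal R$ or to $\Gamma$ in the past. In the future it tends to $\Gamma$ or reaches the spacelike boundary $\partial\mathcal M$.*

(c) *$\Gamma$ is nonempty and compact, and $\varpi(T)<0$ on $\Gamma$.*

(d) *Near $\Gamma$ there are smooth $T$-invariant functions $\varphi_\pm$, $c$ and $p$, with $p$ a positive multiple of $G$, such that*
$$\Gamma=\{p=\varphi_+=\varphi_-=0\},\quad \{\varphi_+,\varphi_-\}>0,\quad H_p\varphi_\pm=\mp c\,\varphi_\pm,\quad c|_\Gamma=1. \tag{7}$$
*On $\Gamma$ we have $H_p=\nu_{\rm loc}^{-1}\mathsf H$. Points of $\Sigma$ near $\Gamma$ with $\varphi_+\ne0$ tend to $\mathcal R$ in the past.*

Property (7) is normal hyperbolicity in the sense used in [D].

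*Proof.* (a) By (2), $F_xg^{-1}(dr,dr)=\Delta$ and $F_xg^{-1}(dr,dt)=\psi/(1-x)$. So $-dr$ for $r\le r_e$, and $dr$ for $r\ge r_c$, are causal and lie in the same cone as $dt$. This gives the signs of $\mathsf Hr$.

By Lemma 3, $|\zeta|^2:=\mathcal K_{1/2}+Z_{1/2}^2$ is a conserved positive definite quadratic form. Near the part of $\mathcal R$ over a horizon $r=r_h$, put
$$\hat\rho=|\xi|^{-1},\qquad \hat\zeta=\hat\rho|\zeta|,\qquad y=r-r_h,\qquad c_h=|\partial_r\Delta(r_h)|>0 .$$
On $\mathcal R$ we have $H_{\mathsf p}t=2\psi\xi/(1-x)>0$, so $\xi$ has the sign of $\partial_r\Delta(r_h)$. Also $H_{\mathsf p}\xi=-\xi^2\partial_r\Delta+O(|\xi||\zeta|+|\zeta|^2)$. Hence, as $(y,\hat\zeta)\to0$,
$$\hat\rho H_{\mathsf p}\hat\rho=(c_h+o(1))\hat\rho,\qquad \hat\rho H_{\mathsf p}\hat\zeta^2=(2c_h+o(1))\hat\zeta^2,\qquad \hat\rho H_{\mathsf p}y=(2c_h+o(1))y+O(\hat\zeta).$$
For large $C$, the quadratic defining function $\rho_0=y^2+C\hat\zeta^2$ therefore satisfies $\hat\rho H_{\mathsf p}\rho_0\ge c_h\rho_0$ near $\mathcal R$. Together with the first identity, this is the source condition of [V, §2].

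(b) Between the horizons, a trajectory outside $\Gamma$ can turn only at a simple zero of $R$. By Proposition 6(ii), the set $\{R<0\}\cap(r_e,r_c)$ is an interval, and the trajectory stays on one side of it. So there is at most one turning point. Together with (a), this shows that $r$ is eventually monotone in each time direction.

If the trajectory does not leave $\mathcal M$, its limit set is invariant and lies in a level set of $r$. By (a) and (6), the limit set lies in $\mathcal R$ or in $\Gamma$. Part (a) excludes convergence to $\mathcal R$ in the future, and exit through $\partial\mathcal M$ in the past.

(c) Suppose points of $\Gamma$, normalized by $|\zeta|=1$, approached a horizon. In the limit $R$ would have a double zero there, contrary to Proposition 6(i). So $\Gamma$ is compact.

Join $\vartheta$, for which $R>0$, through nonzero covectors to a $\zeta$ for which $Z_z=0$, and hence $R(z)<0$, at some $z\in(x_e,x_c)$. At some point of this path, $\min_{[x_e,x_c]}R=0$. By Proposition 6(i) the minimum is attained in the interior. So $\Gamma\neq\emptyset$.

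By (1), $g(Z_x,Z_x)=-F_x\Delta$. Thus $Z_x$ is future timelike between the horizons, and $\zeta(Z_x)<0$ on $\Gamma$. By Proposition 6(iii), $\zeta(Z_{z_0})<0$ as well.

(d) For $\zeta$ near the projection of $\Gamma$, the implicit function theorem continues the double zero of $R$ to a nondegenerate minimum $r_*(\zeta)$. Write
$$R=R_*+q^2,\qquad R_*=R(r_*),$$
where $q$ is a smooth positive multiple of $r-r_*$. Set
$$\varphi_\pm=\rho\mp q,\qquad c_*=\big(\Delta\sqrt{2\partial_r^2R}\,\big)\big|_{r=r_*},\qquad p=\frac{\Delta\mathsf p}{c_*}=\frac{\varphi_+\varphi_--R_*}{c_*}. \tag{8}$$
The functions $r_*$, $R_*$ and $c_*$ depend only on the conserved quantities. Hence $\{\varphi_+,\varphi_-\}=2\Delta\,\partial_rq>0$, and (7) holds with $c=2\Delta\,\partial_rq/c_*$. The formula for $H_p$ on $\Gamma$ follows from (8).

Finally, suppose a point of $\Sigma\setminus\Gamma$ near $\Gamma$ tends to $\Gamma$ in the past. Its potential $R$ then has a double zero. By Proposition 6(iii) and continuity, this zero is $r_*$. Thus $R_*=0$ and $\rho^2=q^2$. Since $r$ moves monotonically away from $r_*$, we have $\rho=q$, that is, $\varphi_+=0$. The last assertion now follows from (b). ∎

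The minimal expansion rate is
$$\nu=\lim_{S\to\infty}\ \min_\Gamma\ \frac1S\int_0^S\nu_{\rm loc}\circ e^{s\mathsf H}\,ds\ \ge\ \min_\Gamma\nu_{\rm loc}>0. \tag{9}$$
The limit exists by superadditivity.

## 5. Proof of Theorem 1

Identify $T^*\mathcal X$ with $\{\varpi(T)=-1\}/T$. By Proposition 7(c) and (d), $\Gamma$ corresponds to a compact submanifold of $T^*\mathcal X$, which we again call $\Gamma$.

### 5.1. An adapted inner product

**Lemma 8.** *For every $\epsilon>0$, the pullback of $\mathcal E$ to $\Gamma$ has a smooth positive definite Hermitian inner product $b$ with $-\epsilon b\le\nabla_{\mathsf H}b\le\epsilon b$. Here $\nabla$ is the pulled-back Levi-Civita connection.*

*Proof.* Start with one-forms. By the geodesic equation, the tautological section $\varpi$ satisfies $\nabla_{\mathsf H}\varpi=0$. Let $\underline\varpi$ be the null covector in the span of $\varpi$ and $dt$ with $g^{-1}(\varpi,\underline\varpi)=-1$. Let $\mathcal S=\{\varpi,\underline\varpi\}^\perp$. The metric is positive definite on $\mathcal S$.

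Differentiating the inner products of these sections gives
$$\nabla_{\mathsf H}\underline\varpi\in\mathcal S,\qquad \nabla_{\mathsf H}v\in\mathcal S\oplus\mathbb C\varpi\quad\text{for sections }v\text{ of }\mathcal S .$$
So $\nabla_{\mathsf H}=\nabla^0+\mathsf N$. Here $\nabla^0$ annihilates $\varpi$ and $\underline\varpi$, and preserves $\mathcal S$ and its metric. The bundle map $\mathsf N$ acts by $\underline\varpi\to\mathcal S\to\mathbb C\varpi\to0$.

For $\varepsilon>0$ define
$$|c_1\varpi+v+c_2\underline\varpi|^2=\varepsilon^2|c_1|^2+g^{-1}(v,\bar v)+\varepsilon^{-2}|c_2|^2 .$$
This norm is preserved by $\nabla^0$. Since $\Gamma$ is compact, $\mathsf N$ has operator norm $O(\varepsilon)$ for it. The induced inner product $b$ on $\mathcal T_k$ therefore satisfies $|\nabla_{\mathsf H}b|\le Ck\varepsilon\,b$. This bound passes to parallel subbundles. ∎

### 5.2. Two analytic results from the literature

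Write $h=1/\operatorname{Re}\sigma>0$ and $P_h=h^2\hat P(\sigma)$. The semiclassical principal symbol of $P_h$ is $G$. The case $\operatorname{Re}\sigma<0$ reduces to this one by complex conjugation.

**(V) Fredholm theory and propagation** ([V, §§2, 7]; see also [DZ, Appendix E] and, for bundles, [HV2, §5]). The geometric hypotheses are that $dt$ is timelike and that Proposition 7(a)–(c) holds. In particular, the bicharacteristics for fixed $\sigma$ are the null bicharacteristics with $\varpi(T)=0$, and by (c) they are not trapped.

The elliptic, propagation, radial point and energy estimates then give the following, for $s$ above a threshold and $\operatorname{Im}\sigma>-\nu/2$. The operators
$$\hat P(\sigma):\{u\in H^s:\hat P(0)u\in H^{s-1}\}\to H^{s-1}$$
form a holomorphic Fredholm family. The family is invertible for $\operatorname{Im}\sigma\gg1$, and its generalized resonant states are smooth. For bounded $\operatorname{Im}\sigma$ and small $h$,
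$$\|u\|_{H_h^s}\le Ch^{-1}\|P_hu\|_{H_h^{s-1}}+C\|B_0u\|, \tag{10}$$
$$\|B_1u\|\le Ch^{-1}\|P_hu\|_{H_h^{s-1}}+O(h^\infty)\|u\|_{H_h^s}. \tag{11}$$
Here $B_0$ and $B_1$ are compactly microlocalized, $B_0$ is elliptic on $\Gamma$, and all characteristic points of $\operatorname{WF}_h(B_1)$ tend to $\mathcal R$ in the past.

**(D) The trapping estimate** ([D, Theorem 1 and the remark on bundles following it], in the microlocal form [HV1, Theorem 4.7]). Let $\tilde P_h$ act on a Hermitian bundle. Suppose it has a real scalar principal symbol $p$ satisfying (7) near the compact set $\Gamma$. Let $p_1$ be the principal symbol of $(\tilde P_h-\tilde P_h^*)/(2ih)$.

If $p_1<\frac12$ on $\Gamma$, there are operators $B_0,B_1,B_2$, microlocalized near $\Gamma$, such that $B_0$ is elliptic on $\Gamma$, $\operatorname{WF}_h(B_1)\cap\{\varphi_+=0\}=\emptyset$, and
$$\|B_0u\|\le Ch^{-1}\big(h^{-1}\|B_2\tilde P_hu\|+\|B_1u\|\big)+O(h^\infty)\|u\|. \tag{12}$$
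If $p_1<0$ on $\Gamma$, the prefactor $h^{-1}$ can be dropped. This is the estimate of [D, §2.3]. On bundles it follows from a positive commutator with a cutoff $\chi(\varphi_+^2)\chi(\varphi_-^2)\chi(p^2)$ and the sharp Gårding inequality.

### 5.3. High energy estimates

Fix $\delta<\delta'<\nu/2$. For large $S$, the function
$$\Phi=\frac1S\int_0^S(S-s)\,\nu_{\rm loc}\circ e^{s\mathsf H}\,ds$$
satisfies
$$\nu_{\rm loc}+\mathsf H\Phi=\frac1S\int_0^S\nu_{\rm loc}\circ e^{s\mathsf H}\,ds>2\delta'\quad\text{on }\Gamma. \tag{13}$$
Take $b$ from Lemma 8, and extend $\tilde b=e^{-\Phi}b$ smoothly to a neighbourhood of $\Gamma$. Fix a reference inner product on $\mathcal E$. Let $Q$ be a semiclassical operator whose symbol near $\Gamma$ is an isometry from $\tilde b$ to the reference inner product. Let $E$ be self-adjoint, with scalar symbol $(p/G)^{1/2}$ near $\Gamma$. Microlocally near $\Gamma$, put
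$$\tilde P_h=EQP_hQ^{-1}E .$$
Its principal symbol is $p$.

By [H, Proposition 4.1], the subprincipal operator of $\Box_g$ is $-i\nabla_{H_G}$. The term $\mathcal V$ does not affect it. By [H, §3], the skew-adjoint part of $h^{-1}QP_hQ^{-1}$ then has symbol $\frac12\tilde b^{-1}\nabla_{H_G}\tilde b$ for real $\sigma$. Since $h\sigma=1+ih\operatorname{Im}\sigma$, a nonzero imaginary part adds $-(\operatorname{Im}\sigma)H_Gt$.

On $\Gamma$ we have $(p/G)H_G=\nu_{\rm loc}^{-1}\mathsf H$. Hence
$$p_1=\nu_{\rm loc}^{-1}\Big(-\operatorname{Im}\sigma-\tfrac12\mathsf H\Phi+\tfrac12b^{-1}\nabla_{\mathsf H}b\Big)\quad\text{on }\Gamma .$$
By (13), if $\epsilon$ in Lemma 8 is small enough, then $p_1<\frac12$ for all $\operatorname{Im}\sigma\ge-\delta'$.

So (12) holds for $\tilde P_h$. Since $E$ and $Q$ are elliptic near $\Gamma$, an estimate of the same form holds for $P_h$. By Proposition 7(d), (11) applies to its term $B_1u$. Combining (10)–(12) gives
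$$\|u\|_{H_h^s}\le Ch^{-2}\|P_hu\|_{H_h^{s-1}} .$$
The family has index zero. Hence, for any $C_0$,
$$\|\hat P(\sigma)^{-1}\|_{H_h^{s-1}\to H_h^s}\le C,\qquad -\delta'\le\operatorname{Im}\sigma\le C_0,\quad|\operatorname{Re}\sigma|\gg1. \tag{14}$$
By the analytic Fredholm theorem, there are only finitely many resonances in $\operatorname{Im}\sigma\ge-\delta'$.

On a line $\operatorname{Im}\sigma=\eta>0$, take instead $\Phi=0$ and $\epsilon<\eta$. Then $p_1<0$, and the bound in (14) improves to $C|\sigma|^{-1}$.

Now interpolate. For large real $\sigma_0$, apply the three-lines argument to $e^{-(\sigma-\sigma_0)^2}\hat P(\sigma)^{-1}$ on the rectangle
$$|\operatorname{Re}\sigma-\sigma_0|\le\sigma_0/2,\qquad -\delta'\le\operatorname{Im}\sigma\le\eta .$$
The semiclassical norms are uniformly equivalent there, and the Gaussian makes the vertical sides negligible. On $\operatorname{Im}\sigma=-\delta$ we obtain the exponent $-1+\frac{\delta+\eta}{\delta'+\eta}$. Taking $\eta$ small and $\delta'$ close to $\nu/2$ gives
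$$\|\hat P(\sigma)^{-1}\|_{H_h^{s-1}\to H_h^s}\le C|\sigma|^{-1+\theta},\qquad \operatorname{Im}\sigma=-\delta,\quad|\operatorname{Re}\sigma|\gg1. \tag{15}$$

### 5.4. The expansion

First let $f\in C_c^\infty$, and put $\hat f(\sigma)=\int e^{i\sigma t}f\,dt$, integrating along $T$. Energy estimates give a unique forward solution, which grows at most exponentially. So for large $C_0$,
$$u=\frac1{2\pi}\int_{\operatorname{Im}\sigma=C_0}e^{-i\sigma t}\hat P(\sigma)^{-1}\hat f(\sigma)\,d\sigma .$$
By (14), we may move the contour to $\operatorname{Im}\sigma=-\delta$. The residues give the finite sum in Theorem 1.

By Plancherel's theorem, $\|e^{\delta t}v\|_{H^s}^2$ is comparable to
$$\int_{\operatorname{Im}\sigma=-\delta}\langle\sigma\rangle^{2s}\,\|\hat v(\sigma)\|^2_{H^s_{1/\langle\sigma\rangle}}\,|d\sigma| .$$
So (15) gives the bound on $u'$. The general case follows by density. ∎

## 6. Proof of Theorem 2

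Let $n=2N+2\ge6$, and restore the parameter $\lambda$. Between the horizons use Boyer–Lindquist coordinates, that is, $\psi=0$ in (2). Where all $\mu_i>0$, the metric is block diagonal. One block consists of the variables $(t,\phi)$. The other consists of $(r,\mu,\omega_{n-1})$ and is positive definite. The $(t,\phi)$ block of $G$ is
$$U(\tau)=-\frac{\tau^2}{W(1-\lambda x)}+\sum_i\frac{(1+\lambda a_i^2)L_i^2}{(x+a_i^2)\mu_i^2}-\frac{2M\,Z_x^2}{F_x\,(V-2M)} .$$

**Step 1: a potential well.** For small rational $\epsilon>0$, start with
$$\lambda=0,\quad M=2\epsilon^3,\quad a_1=0,\quad L_1=\epsilon^2,\qquad a_i=1,\quad L_i=\tfrac1{N-1}\quad(i\ge2).$$
Use the coordinates
$$(r,\mu_1,\omega_{n-1})=\epsilon\,(y_1,y_2,y_3),\qquad (\mu_2,\dots,\mu_N)=\sqrt{1-\epsilon^2(y_2^2+y_3^2)}\;\hat\mu .$$
Here $y_1,y_2>0$, and $\hat\mu$ lies in the open positive orthant of $\mathbb S^{N-2}$, which is a point if $N=2$.

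As $\epsilon\to0$, we have $F_x\sim\epsilon^2|y|^2$, $V-2M\sim\epsilon y_1$ and $Z_x\to1+\tau$. So $U$ converges locally uniformly to
$$U_0(\tau)=\varrho-\tau^2+\frac1{y_1^2y_2^2}-\frac{4(1+\tau)^2}{y_1|y|^2},\qquad \varrho=\frac1{(N-1)^2}\sum_{i\ge2}\hat\mu_i^{-2}\ge1 .$$
At $y=(\frac12,1,0)$ and $\varrho=1$ we have $U_0(0)=-\frac75$. The set $\{U_0(0)\le0\}$ is compact, because multiplying this inequality by $|y|^2$ gives
$$\varrho|y|^2+y_1^{-2}+y_2^{-2}\le4/y_1 .$$
Let $\mathcal D$ be a smooth relatively compact domain containing that set. For $\tau\in[-1,0]$ we have $\varrho-\tau^2\ge(1+\tau)^2\varrho$, and hence
$$U_0(\tau)\ge(1+\tau)^2U_0(0)+\frac{1-(1+\tau)^2}{y_1^2y_2^2}.$$
Consequently, for a fixed small $\epsilon$, we have $V>2M$ on $\overline{\mathcal D}$, and
$$U(\tau)>0\ \text{ on }\partial\mathcal D\text{ for all }\tau\in[-1,0],\qquad \min_{\overline{\mathcal D}}U(-1)>0,\qquad \min_{\overline{\mathcal D}}U(0)<0. \tag{16}$$

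With $L$ and $\mathcal D$ fixed, these conditions persist for all nearby $(\lambda,M,a)$. The nearby parameters with $\lambda>0$ are subextremal. Indeed, at the initial parameters $V=r(1+r^2)^{N-1}$ crosses $2M$ transversally at a radius below those of $\overline{\mathcal D}$, and this root persists as $r_e$. The next root satisfies $\lambda r_c^2\to1$ as $\lambda\to0$. It is simple because
$$r\partial_r\log V\le2N-\frac{2\lambda r^2}{1-\lambda r^2}.$$
Fix any such parameters.

**Step 2: quasimodes.** Let $h\to0$ along a sequence for which all $L_i/h$ are integers, and fix $c\in\mathbb R$. On functions $e^{i(\tau t+\sum L_i\phi_i)/h}v$, with $v$ defined on $\mathcal D$, the operator $h^2(\Box_g+c)$ acts as
$$h^2\mathcal L+U(\tau)+h^2c .$$
Here $\mathcal L$ is a nonnegative symmetric elliptic operator in divergence form, independent of $h$ and $\tau$.

The lowest Dirichlet eigenvalue on $\mathcal D$ is continuous in $\tau$. By (16), for small $h$ it is positive at $\tau=-1$ and negative at $\tau=0$. So it vanishes at some $\tau_h\in(-1,0)$. Let $v_h$ be a corresponding $L^2$-normalized eigenfunction.

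By (16), $U(\tau_h)\ge c_0>0$ on a fixed open collar of $\partial\mathcal D$ in $\mathcal D$. For cutoffs $\chi$ supported in this collar,
$$\int h^2|\nabla(\chi v_h)|^2+(U+h^2c)|\chi v_h|^2=h^2\int|\nabla\chi|^2|v_h|^2 .$$
Iterating and using elliptic regularity, we find that $v_h=O(h^\infty)$, with all derivatives, on compact subsets of the collar. Cut $v_h$ off there. This gives smooth functions $u_h$ on $\mathcal M$, with real frequency and azimuthal weight $L/h$, such that
$$\sup|u_h|\ge c_1>0,\qquad \|(\Box_g+c)u_h\|_{C^l}=O(h^\infty)\quad\text{for every }l. \tag{17}$$
They are supported in a fixed range $r_1\le r\le r_2$ between the horizons.

We next pass to tensors. For even $k$, take $c=0$ and replace $u_h$ by $u_h\,g^{\otimes k/2}$. For odd $k$, take $c=-(n-1)\lambda$ and replace $u_h$ by $du_h\otimes g^{\otimes(k-1)/2}$. Since $g$ is Einstein,
$$\Box_g\,du=d\big(\Box_gu-(n-1)\lambda u\big).$$
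In both cases we obtain sections of $\mathcal T_k$ satisfying (17) with $c=0$.

**Step 3: contradiction.** Suppose that $S$ and $\delta$ as in Theorem 2 exist. We may assume $S\cap e^{-\delta t}L^\infty=0$. Let $\mathcal F$ be the Fréchet space of smooth sources supported in $\{1\le t\le3,\ r_1\le r\le r_2\}$. By the closed graph theorem, the solution map
$$\mathcal F\to S\oplus e^{-\delta t}L^\infty$$
is continuous.

The sources whose solutions lie in $e^{-\delta t}L^\infty$ form a closed subspace $\mathcal F_0$ of finite codimension. It is invariant under the torus of rotations. The finite-dimensional representation $\mathcal F/\mathcal F_0$ has only finitely many weights. So every $f\in\mathcal F$ of sufficiently large azimuthal weight lies in $\mathcal F_0$. Its solution satisfies
$$|u|\le Ce^{-\delta t}\|f\|_{C^l},$$
with $C$ and $l$ independent of the weight.

A partition of unity in $t$ and time translation now give
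$$\sup|u|\le C'\|\Box_gu\|_{C^l}$$
for all smooth $u$ of such a weight that are supported in $\{t\ge2,\ r_1\le r\le r_2\}$.

Apply this to $\chi(t/t_1)u_h$, where $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and let $t_1\to\infty$. For small $h$ we obtain $\sup|u_h|\le C'\|\Box_gu_h\|_{C^l}$. This contradicts (17). ∎
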